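\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Mutually embeddable models from one generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eskew, Friedman, Hayut and
Schlutzenberg characterizing $0^\sharp$ by mutually embeddable inner models.
We also show that one equation in its original statement is impossible, and
prove a corrected form.
\end{abstract}
\maketitle

By a theorem of Kunen, the identity is the only elementary embedding from $V$
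to $V$. Inner models need not be so rigid: Kunen also showed that $L$ has a
nontrivial elementary self-embedding exactly when $0^\sharp$ exists (see
\cite{Kanamori}). This paper concerns self-embeddings that factor through a
second model. Since these maps are proper classes, we work in von
Neumann--G\"odel--Bernays set theory.

Transitive models $M$ and $N$ are \emph{mutually embeddable} if there are
elementary embeddings $j\colon M\to N$ and $k\colon N\to M$. Eskew and Friedman
\cite{EF} raised the question of whether this can happen for distinct models of
$\ZFC$. Together with Hayut and Schlutzenberg, they proved:

\begin{theorem}[\cite{EFHS}]\label{thm:basic}
$0^\sharp$ exists if and only if there are two distinct mutually embeddable
inner models of $\ZFC$.
\end{theorem}

Their main theorem \cite[Theorem 3]{EFHS} says
more.\footnote{All references to the text of \cite{EFHS} are to the arXiv
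version.} There can be any number of pairwise incomparable models. For two
models, $j$ and $k$ can agree on the ordinals, and everything can be definable.
Our aim is a simpler proof of the theorem with all of these refinements.

One clause has to be amended. Part (3)(b) of that theorem asserts that the two
models can be generic extensions $L[G]$ and $L[H]$, with $j$ and $k$ extending
to an elementary $j^+\colon L[G,H]\to L[G,H]$ that satisfies $j^+(G,H)=(H,G)$.
This last equation runs into the following restriction.

\begin{proposition}\label{prop:noswap}
Let $i\colon W\to W$ be an elementary self-embedding of an inner model, and let
$G,H\in W$ be subsets of $L$. If $i(G,H)=(H,G)$, then $G=H$.
\end{proposition}

\begin{proof}
Otherwise let $x$ be the $<_L$-least element of $G\mathbin{\triangle}H$. Since
$i$ fixes $G\mathbin{\triangle}H$, it fixes $x$. So $x\in G$ iff $x\in i(G)=H$,
a contradiction.
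\end{proof}

Thus no embedding exchanges two distinct generic filters. In particular, the
two lifts constructed in \cite[\S1.1]{EFHS}, which send $G$ to $H$ and $H$ to
$G$, have no common extension. With a different pair of models we obtain
everything else in (3)(b), including the common extension $j^+$. We also recover
the equation, with the filters replaced by other sets that generate the models.

The proof occupies \S\ref{sec:main}, and \S\ref{sec:question} poses a question.
We choose a generic once, on a countable initial segment of the ordinals. We
then copy it into the intervals between consecutive Silver indiscernibles, using
a binary sequence to decide where to exchange its two coordinates. A single
identity shows that passing to a subsequence gives an embedding, and this in
turn reduces genericity to the case of finite sequences. As a result, we do not
need the chain condition, the existence theorem for generics on uncountable
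intervals, or the decomposition of conditions and transfinite induction of
\cite[Lemmas 6--8]{EFHS}. The recursion on the binary tree in
\cite[\S1.2]{EFHS} is replaced by the formula $\alpha\mapsto 3\alpha+f(\alpha)$.

Several ingredients come from earlier work. Cutting an Easton-support forcing at
the indiscernibles, and alternating two mutually generic filters along the
pieces, are from \cite[\S1]{EFHS}. Subsequences are used to obtain embeddings in
\cite[\S2]{EFHS}, there for iterated ultrapowers and assuming many measurable
cardinals. Friedman \cite[Lemmas 9 and 10]{Friedman} builds generics that
preserve indiscernibles by copying the first interval and collapsing finite sets
of indiscernibles to initial segments, and we use both of his devices. The
standard argument that a copy is generic, which also underlies
\cite[Lemma 5]{EFHS}, is given in full in the case we need.

\section{Constructions from one generic}\label{sec:main}

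The following is \cite[Theorem 3]{EFHS}, except that the last sentence of (3)(b)
replaces the equation refuted above. It implies Theorem \ref{thm:basic}. As
usual, $L(X)$ is the least inner model of ZF having $X$ as an element.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $0^\sharp$ exists.
\item There is a nontrivial elementary embedding between transitive models of
$\ZFC$ whose common height is $\Ord$ or a cardinal.
\item (a) There are $\subseteq$-incomparable inner models $M,N$ of $\ZFC$ and
elementary $j\colon M\to N$ and $k\colon N\to M$ with
$j\rest\Ord=k\rest\Ord$.

\noindent (b) These can be chosen so that $M=L[G]$ and $N=L[H]$ are set-generic
extensions of $L$, the model $W=L[G,H]$ is a set-generic extension of both, and
$j,k$ are restrictions of one elementary $j^+\colon W\to W$. Furthermore,
$M=L(X)$ and $N=L(Y)$ for sets $X,Y$ with $j^+(X,Y)=(Y,X)$.
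\item For each cardinal $\kappa$, there is a family of $\kappa$ inner models of
$\ZFC$, any two of which are mutually embeddable and $\subseteq$-incomparable.
\end{enumerate}
When these hold, the models and embeddings in (3) can be taken definable in $V$
without parameters. So can the family in (4) and its system of embeddings, for
$\kappa=2^\omega$.
\end{theorem}

\begin{proof}
Each of (3) and (4) implies (2). Assume (2). An embedding that fixes all
ordinals fixes all sets of ordinals, and hence by coding all sets. So the given
embedding restricts to a nontrivial elementary self-embedding of $L$, or of
$L_\mu$ for a cardinal $\mu$. In either case $0^\sharp$ exists, by Kunen's
theorem \cite[Theorems 18.20 and 18.27]{Jech}.

From now on assume (1), and let $\langle\kappa_\alpha:\alpha\in\Ord\rangle$ be
the increasing, continuous enumeration of the Silver indiscernibles. This
sequence and the satisfaction relation of $L$ are definable without parameters.
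We use the following facts of Silver; see \cite[Chapter 18]{Jech} or
\cite[\S9]{Kanamori}. Skolem terms are evaluated in $L$.
\begin{itemize}
\item Each $\kappa_\alpha$ is inaccessible in $L$. Each element of $L$ is
$\tau(\vec a)$ for some Skolem term $\tau$ and increasing tuple $\vec a$ of
indiscernibles.
\item For each strictly increasing $s\colon\Ord\to\Ord$, there is a unique
elementary $j_s\colon L\to L$ with $j_s(\kappa_\alpha)=\kappa_{s(\alpha)}$ for
all $\alpha$.
\item (Remarkability) If $(\vec a,\vec b)$ and $(\vec a,\vec c)$ are increasing
tuples of indiscernibles of the same length and
$\tau(\vec a,\vec b)\in L_{\min\vec b}$, then
$\tau(\vec a,\vec b)=\tau(\vec a,\vec c)$.
\end{itemize}
Any $x\in L_{\kappa_\alpha}$ can be written as $\tau(\vec a,\vec b)$ with
$\min\vec b=\kappa_\alpha$, so by remarkability $j_s(x)$ depends only on $x$ and
$s\rest\alpha$. Let $e_\alpha\colon L\to L$ be the embedding induced by
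$\xi\mapsto\alpha+\xi$. Both $j_s\circ e_\alpha$ and $e_{s(\alpha)}$ send
$\kappa_0$ to $\kappa_{s(\alpha)}$. Therefore
\begin{equation}\label{eq:copy}\tag{$\dagger$}
j_s\rest L_{\kappa_0}=\mathrm{id},
\qquad\text{and}\qquad
j_s(e_\alpha(x))=e_{s(\alpha)}(x)\ \text{ for }x\in L_{\kappa_1}.
\end{equation}

We now define the forcing. Let $\nu$ be an indiscernible, and let $\mu<\nu$ be
an indiscernible or $0$. In $L$, let $\CC(\mu,\nu)$ consist of the partial
functions $p$ from $[\mu,\nu)$ to $2$ such that $\dom(p)\cap\delta$ is bounded
in $\delta$ for every inaccessible $\delta$. Order it by reverse inclusion, and
put
\[ \PP(\mu,\nu)=\CC(\mu,\nu)\times\CC(\mu,\nu)\subseteq L_\nu. \]
Unions and inclusions of pairs are taken coordinatewise. For $\mu>0$, union is
an isomorphism from $\PP(0,\mu)\times\PP(\mu,\nu)$ to $\PP(0,\nu)$. In $L$, the
union of a chain of at most $\mu$ conditions of $\PP(\mu,\nu)$ is a condition,
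because only inaccessibles $\delta>\mu$ impose any restriction. So in $L$, any
$\mu$ open dense subsets of $\PP(\mu,\nu)$ have dense intersection, and this
forcing adds no subsets of $L_\mu$. Unless stated otherwise, \emph{generic}
means generic over $L$.

Fix generic filters $R\subseteq\PP(0,\kappa_0)$ and
$K^0\subseteq\PP(\kappa_0,\kappa_1)$. These exist and can be chosen definably.
Indeed, the relevant dense sets lie in $L_{\kappa_2}$, so by remarkability each
has the form $\tau(\kappa_0,\dots,\kappa_n)$. Enumerate the terms in type
$\omega$ and meet the dense sets in turn, always taking the $<_L$-least
extension. The mirror image $K^1=\{(q,p):(p,q)\in K^0\}$ is also generic.

\begin{definition}
For an ordinal $\theta$ and any $f\colon\theta\to2$ in $V$, let $G_f$ be the set
of conditions in $\PP(0,\kappa_\theta)$ that are included in a finite union of
members of
\[ R\ \cup\ \bigcup_{\alpha<\theta}e_\alpha[K^{f(\alpha)}]. \]
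\end{definition}

The sets $R$ and
$e_\alpha[K^{f(\alpha)}]\subseteq\PP(\kappa_\alpha,\kappa_{\alpha+1})$ are
directed and live on disjoint intervals, so $G_f$ is a filter.

\begin{lemma}\label{lem:sub}
Let $f\colon\eta\to2$ and $g\colon\theta\to2$. Suppose $s$ is strictly
increasing, $s(\eta)=\theta$, and $f(\alpha)=g(s(\alpha))$ for all
$\alpha<\eta$. Then $j_s[G_f]\subseteq G_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:copy}, $j_s$ fixes each member of $R$ and maps
$e_\alpha[K^{f(\alpha)}]$ onto $e_{s(\alpha)}[K^{g(s(\alpha))}]$. It preserves
finite unions and inclusions, and sends $\PP(0,\kappa_\eta)$ to
$\PP(0,\kappa_\theta)$.
\end{proof}

\begin{lemma}\label{lem:gen}
For every $g\colon\theta\to2$, the filter $G_g$ is
$\PP(0,\kappa_\theta)$-generic.
\end{lemma}

\begin{proof}
We treat finite $\theta$ by induction. For $\theta=0$ we have $G_g=R$. Let
$\theta=n+1$, and let $K\subseteq\PP(\kappa_n,\kappa_{n+1})$ be the filter
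generated by $e_n[K^{g(n)}]$. To see that $K$ is generic, let $D\in L$ be open
and dense in $\PP(\kappa_n,\kappa_{n+1})$. Every indiscernible $\geq\kappa_n$ is
in the range of $e_n$, so we can write
\[ D=\tau(\kappa_0,\dots,\kappa_{n-1},e_n(\vec c\,)). \]
In $L$, let $E$ be the intersection of all open dense subsets of
$\PP(\kappa_0,\kappa_1)$ of the form $\tau(\vec x,\vec c\,)$, where $\vec x$ is
an $n$-tuple of ordinals below $\kappa_0$. Then $E$ is dense, so it contains
some $p\in K^{g(n)}$. By elementarity $e_n(E)\subseteq D$, and thus
$e_n(p)\in K\cap D$. Since $K$ adds no subsets of $L_{\kappa_n}$, the generic
filter $G_{g\rest n}$ remains generic over $L[K]$. By the product lemma,
$G_g\cong G_{g\rest n}\times K$ is generic.

Now let $\theta$ be arbitrary, and let $D\in L$ be dense in
$\PP(0,\kappa_\theta)$. Write $D$ as a term in indiscernibles, and let
$\kappa_{\alpha_0}<\dots<\kappa_{\alpha_{n-1}}$ be those among them that lie
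below $\kappa_\theta$. Put $s(i)=\alpha_i$ and $f(i)=g(\alpha_i)$ for $i<n$, and
$s(n+\xi)=\theta+\xi$ for all $\xi$. Then $D=j_s(\bar D)$ for some
$\bar D\in L$, which by elementarity is dense in $\PP(0,\kappa_n)$. The finite
case gives $p\in G_f\cap\bar D$, and Lemma \ref{lem:sub} gives
$j_s(p)\in G_g\cap D$.
\end{proof}

For $f\colon\theta\to2$, the union of $G_f$ is therefore a pair $(A_f,B_f)$ of
mutually generic functions from $\kappa_\theta$ to $2$, and
$L[G_f]=L[A_f,B_f]$. Let also $g\colon\theta\to2$. By construction, $(A_g,B_g)$
agrees with $(B_f,A_f)$ on each interval $[\kappa_\alpha,\kappa_{\alpha+1})$
with $f(\alpha)\neq g(\alpha)$, and with $(A_f,B_f)$ everywhere else. We draw
two conclusions.
\begin{enumerate}
\item[(i)] \emph{If $f\neq g$, then $L[A_f]\nsubseteq L[A_g]$.} For $A_f$ agrees
with $B_g$ on some interval $[\kappa_\alpha,\kappa_{\alpha+1})$, and this part
of $B_g$ is generic over $L[A_g]$ for the atomless forcing
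$\CC(\kappa_\alpha,\kappa_{\alpha+1})$.
\item[(ii)] \emph{If $s$ is as in Lemma \ref{lem:sub}, then $j_s$ extends to an
elementary embedding $L[G_f]\to L[G_g]$ sending $(A_f,B_f)$ to $(A_g,B_g)$.}
This is Silver's lifting criterion \cite[Proposition 9.1]{Cummings}: since both
filters are generic and $j_s[G_f]\subseteq G_g$, the map
$\dot x^{G_f}\mapsto j_s(\dot x)^{G_g}$ is well defined, elementary, and sends
$G_f$ to $G_g$. It restricts to an elementary embedding $L[A_f]\to L[A_g]$.
\end{enumerate}
These models and maps are uniformly definable from $f$, $g$ and $s$.

\subsection{A pair of models}\label{sub:pair}
Let $f,g\colon\omega\to2$ be the sequences $0101\ldots$ and $1010\ldots$, and
let $s(\xi)=1+\xi$. Then $s(\omega)=\omega$, and on $\omega$ we have both
$f=g\circ s$ and $g=f\circ s$. By (ii), the same map $j_s$ lifts to
$L[A_f]\to L[A_g]$ and to $L[A_g]\to L[A_f]$. By (i), the two models are
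incomparable. This proves (3)(a), with no parameters.

\subsection{Families of any size}
Let $\theta$ be an infinite cardinal. Using ordinal arithmetic, put
\[ \mathcal F=\{f\in2^\theta: f(3\alpha)=0\text{ and }f(3\alpha+1)=1
   \text{ for all }\alpha<\theta\}. \]
The values $f(3\alpha+2)$ are free, so $|\mathcal F|=2^\theta$. By (i), the
models $L[A_f]$ for $f\in\mathcal F$ are pairwise incomparable. Given
$f,g\in\mathcal F$, let $s(\alpha)=3\alpha+f(\alpha)$ for $\alpha<\theta$, and
$s(\alpha)=\alpha$ otherwise. Then $s$ is strictly increasing and
$g(s(\alpha))=f(\alpha)$ for $\alpha<\theta$, so (ii) embeds $L[A_f]$ into
$L[A_g]$. This proves (4). For $\theta=\omega$, the family has size $2^\omega$,
and it and the system of embeddings have been defined without parameters.

\subsection{Extending both embeddings at once}
It remains to prove (3)(b). Take $f,g,s$ as in \S\ref{sub:pair}. Write
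$\lambda=\kappa_\omega$, $(A,B)=(A_f,B_f)$ and $(A',B')=(A_g,B_g)$. We add
functions from $\lambda$ to $2$ pointwise modulo $2$. Let $d$ equal $A+B$ below
$\kappa_0$ and $0$ elsewhere. Since $f$ and $g$ differ everywhere,
\[ A'=B+d\qquad\text{and}\qquad B'=A+d. \]
So $W=L[A,B]$ equals $L[A',B']$, and (ii) gives an elementary
$j^+\colon W\to W$ with $j^+(A,B)=(A',B')$. It exchanges $A$ and $B$ up to the
error $d$. We will enlarge $L[A]$ and $L[B]$ so that they absorb this error but
stay incomparable.

For $\xi>0$, let $\ell(\xi)$ be the least power of $\omega$ occurring in the
Cantor normal form of $\xi$, and let $\ell(0)=0$. For $C\colon\lambda\to2$,
define
\[ C^*(\xi)=C(\xi)+C(\ell(\xi)). \]
Thus $C^*$ records $C$ up to an additive constant on each fiber of $\ell$. The
map $C\mapsto C^*$ is additive. Our models are
\[ M=L[A,B^*]\qquad\text{and}\qquad N=L[B,A^*]. \]

\begin{claim}
$j^+$ restricts to elementary maps $j\colon M\to N$ and $k\colon N\to M$.
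\end{claim}

\begin{proof}
Let $C$ be one of $A,B,A',B'$. The conditions whose domains include
$[\kappa_0,\kappa_0+\kappa_0)$ are dense, so the restriction of $C$ to this
interval is in $L$. For $0<\xi<\kappa_0$ we have $\ell(\kappa_0+\xi)=\ell(\xi)$,
and hence
\[ C(\xi)=C^*(\xi)+C^*(\kappa_0+\xi)+C(\kappa_0+\xi). \]
So $C\rest\kappa_0\in L[C^*]$. As $(A,B)$ and $(A',B')$ agree below $\kappa_0$,
it follows that $d$ belongs to each of $M$, $N$, $L[A',(B')^*]$ and
$L[B',(A')^*]$. Now $j^+$ embeds $M$ elementarily into
\[ L[A',(B')^*]=L[B+d,\,A^*+d^*,\,d]=L[B,A^*,d]=N. \]
In the same way, it embeds $N$ into $L[B',(A')^*]=M$.
\end{proof}

\begin{claim}
$B\notin M$ and $A\notin N$.
\end{claim}

\begin{proof}
Suppose $B\in M$. For some ordinal $\eta$, a condition $r\in G_f$ forces that
$\dot B$ is the $\eta$th element in the canonical well-order of
$L[\dot A,\dot B^*]$. Choose $n$ with $r\in L_{\kappa_n}$, and let $t\in L$ be
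the characteristic function of $\{\xi<\lambda:\ell(\xi)=\kappa_n\}$. Then $t$
vanishes below $\kappa_n$, $t(\kappa_n)=1$, and $t^*=0$. The automorphism
$(p,q)\mapsto(p,\,q+t\rest\dom(q))$ of $\PP(0,\lambda)$ lies in $L$ and fixes
$r$. So it carries $G_f$ to a generic filter that contains $r$ and has union
$(A,B+t)$. But $(B+t)^*=B^*$, so $B$ and $B+t$ are both the $\eta$th element of
$L[A,B^*]$, a contradiction. The argument for $A\notin N$ is symmetric.
\end{proof}

Hence $M$ and $N$ are incomparable. By the intermediate model theorem
\cite{Grigorieff}, a model of $\ZFC$ between $L$ and a set-generic extension $W$
of $L$ is itself a set-generic extension of $L$, and has $W$ as a set-generic
extension. So we may write $M=L[G]$ and $N=L[H]$, and then $W=L[G,H]$ because
$A\in M$ and $B\in N$. Finally, let $X=\mathcal P(\lambda)^M$ and
$Y=\mathcal P(\lambda)^N$. Each model is generated by subsets of $\lambda$, so
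$M=L(X)$ and $N=L(Y)$. Since $j^+(\lambda)=\lambda$, we have
$j^+(X,Y)=(j(X),k(Y))=(Y,X)$. No parameters were used in defining $M,N,j,k$ or
$j^+$. This finishes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{An open question}\label{sec:question}

In our large families, the action of an embedding on the ordinals depends on its
source model. In \cite[\S3]{EFHS} this dependence is removed, in a forcing
extension of a model of GCH with a $+2$-strong cardinal.

\begin{question}
Does the existence of $0^\sharp$ imply that there are three pairwise
$\subseteq$-incomparable inner models of $\ZFC$, with an elementary embedding
from each into each of the others, such that all six embeddings agree on the
ordinals?
\end{question}

\end{document}
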